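\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Brooms maximise the number of pairs at a given distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tyomkyn and Uzzell conjectured that, for $k\ge3$ and large $n$, brooms maximise the number of pairs at distance $k$, both among all graphs on $n$ vertices and among those with no $t+1$ vertices pairwise at distance $k$. We prove the first conjecture for all $k\ge13$, and asymptotically for all $k\ge4$. We prove the second for all $k\ge4$ and $t\ge2$. We also show that both are false for $k=3$.
\end{abstract}

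\section{Introduction}\label{intro}

In~\cite{TU}, Tyomkyn and Uzzell asked how many pairs of vertices in a graph of order $n$ can lie at distance $k$. Bollob\'as and Tyomkyn~\cite{BT} had solved this problem for trees, and it was conjectured in~\cite{TU} that essentially the same constructions are optimal in general. Here we show that this is so when $k$ is not too small, and that it is not so when $k=3$.

The \emph{distance-$k$ graph} $G_k$ of a graph $G$ has vertex set $V(G)$, with two vertices adjacent when their distance in $G$ is exactly $k$. Such vertices are \emph{$k$-neighbours}, and they form a \emph{$k$-distance}. Graphs $G$ and $H$ are \emph{$k$-isomorphic} if $G_k\cong H_k$. Throughout the paper we write
\[c=\lfloor (k-1)/2\rfloor .\]

To construct a \emph{$t$-broom}, where $t\ge2$, take $t$ disjoint paths with $c$ vertices each, and attach a non-empty set of leaves to the first vertex of each path. If $k$ is odd, join the last vertices of the paths to one another; if $k$ is even, join them all to one new vertex. The number of non-leaves is
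\[b(t)=\begin{cases}ct&\text{if $k$ is odd,}\\ ct+1&\text{if $k$ is even,}\end{cases}\]
and the $k$-distances are the pairs of leaves attached to different paths. The broom is \emph{balanced} if its sets of leaves differ in size by at most one. Let $\beta(n,t)$ be the number of $k$-distances in the balanced $t$-broom of order $n$, that is, the size of the $t$-partite Tur\'an graph on $n-b(t)$ vertices. Put $\beta(n)=\max_t\beta(n,t)$. For fixed $k$, this maximum is attained at $t=(1+o(1))\sqrt{n/(2c)}$, and
\begin{equation}\label{eq:beta}
\beta(n)=\binom n2-\bigl(\sqrt{2c}+o(1)\bigr)n^{3/2}.
\end{equation}
In this notation, the two main conjectures of~\cite{TU} are as follows.

\begin{conjecture}\label{conj:all}
If $k\ge3$ and $n$ is large in terms of $k$, then every graph $G$ of order $n$ satisfies $e(G_k)\le\beta(n)$.
\end{conjecture}

\begin{conjecture}\label{conj:clique}
If $k\ge3$, $t\ge2$ and $n$ is large in terms of $k$ and $t$, then every graph $G$ of order $n$ with $\omega(G_k)\le t$ satisfies $e(G_k)\le\beta(n,t)$.
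\end{conjecture}

The main theorem of~\cite{TU} is Conjecture~\ref{conj:clique} for $t=2$ and $k$ larger than an unspecified constant; here $\beta(n,2)=\lfloor (n-k+1)^2/4\rfloor$. Recently, He, Salia, Tompkins and Zhu~\cite{HSTZ} proved the case $t=2$, $k=3$ for $n\ge18$, and showed that in this case the extremal graphs are not all $3$-isomorphic. They also solved the triangle-free problem for $k=2$, on which Li, Ma, Shi and Yue~\cite{LMSY} had made partial progress. We are not aware of earlier results on Conjecture~\ref{conj:clique} for any $t\ge3$, or on Conjecture~\ref{conj:all} for any $k$.

Our first theorem removes both restrictions in the theorem of Tyomkyn and Uzzell.

\begin{theorem}\label{thm:clique}
For all $k\ge4$ and $t\ge2$ there is an $n_0(k,t)$ such that every graph $G$ of order $n\ge n_0(k,t)$ with $\omega(G_k)\le t$ satisfies
\[e(G_k)\le\beta(n,t).\]
Equality holds if and only if $G$ is $k$-isomorphic to the balanced $t$-broom.
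\end{theorem}

Our second theorem needs no assumption on the clique number.

\begin{theorem}\label{thm:all}
Fix $k\ge4$, and let $G$ be a graph of order $n$.
\begin{enumerate}
\item[(a)] We have $e(G_k)\le\binom n2-\bigl(\sqrt{2c}-o(1)\bigr)n^{3/2}$.
\item[(b)] If $k\ge13$ and $n\ge n_0(k)$, then $e(G_k)\le\beta(n)$, and equality implies that $G$ is $k$-isomorphic to a balanced broom.
\end{enumerate}
\end{theorem}

By~\eqref{eq:beta}, the constant in (a) is best possible. The hypothesis $k\ge4$ is needed in both theorems, as the next construction shows.

\begin{example}\label{ex:three}
Let $k=3$ and $t=r+q$, where $r,q\ge2$. Take a clique $a_1,\dots,a_q$, and attach a non-empty set $Y_j$ of leaves to each $a_j$. For each $i\le r$, add a non-empty independent set $X_i$ and vertices $z_{i1},\dots,z_{iq}$, and join $z_{ij}$ to $a_j$ and to all of $X_i$. Finally, make $z_{11},\dots,z_{r1}$ into a clique. Call this graph $G$.

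The $t$ sets $X_i\cup\{z_{i1},\dots,z_{iq}\}$ and $Y_j\cup\{a_j\}$ each have diameter at most $2$, so $\omega(G_3)\le t$. For $i\ne i'$ and $j\ne j'$, the following are at distance $3$:
\begin{itemize}
\item $Y_j$ and each of $Y_{j'}$, $X_i$ and $z_{ij'}$;
\item $X_i$ and $X_{i'}$, and also $X_i$ and $z_{i'j}$ if $j\ge2$;
\item $z_{ij}$ and $z_{i'j'}$.
\end{itemize}
Put $x_i=|X_i|+q-1$ and $y_j=|Y_j|$, so that $\sum x_i+\sum y_j=n-t$. The list gives $y_jy_{j'}$ pairs for each $\{j,j'\}$ and $x_iy_j$ pairs for each $(i,j)$. For each $\{i,i'\}$ it gives
\[|X_i||X_{i'}|+(q-1)(|X_i|+|X_{i'}|)+q(q-1)=x_ix_{i'}+q-1\]
pairs. If $n\ge t^2$, we can take the $x_i$ and $y_j$ as equal as possible, and then
\begin{equation}\label{eq:gain}
e(G_3)\ge\beta(n,t)+\binom r2(q-1).
\end{equation}
\end{example}

\begin{proposition}\label{prop:three}
For $k=3$, Conjecture~\ref{conj:clique} is false for every $t\ge4$. Conjecture~\ref{conj:all} is also false: there are graphs of order $n$ with
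\[e(G_3)\ge\beta(n)+\bigl(\sqrt2/54-o(1)\bigr)n^{3/2}.\]
\end{proposition}

\begin{proof}
Take $r=\lfloor 2t/3\rfloor$ in Example~\ref{ex:three}. The last term of~\eqref{eq:gain} is positive for $t\ge4$, and it equals $(2/27+o(1))t^3$ as $t\to\infty$. For the second assertion, choose $t=(1+o(1))\sqrt{n/2}$ with $\beta(n,t)=\beta(n)$.
\end{proof}

\section{Preliminaries}\label{prelim}

This section contains three lemmas that hold for graphs of any order. The first two concern a maximum clique of $G_k$. The third describes the surroundings of a vertex that does not resemble a leaf of a broom.

Distances, adjacency and neighbours refer to $G$ unless we say otherwise. We write $B(v,a)$ for the set of vertices within distance $a$ of $v$, and $N_a(v)$ for the set at distance exactly $a$. A \emph{geodesic} is a shortest path. We say that $u$ \emph{misses} $v$ if $d(u,v)\ne k$; in particular, every vertex misses itself. A \emph{missing pair} consists of two distinct vertices that miss each other.

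Given vertices $x_1,\dots,x_t$, define
\[\ell(u)=\bigl|\{i: u\text{ misses }x_i\}\bigr|-1 .\]
If the $x_i$ form a maximum clique of $G_k$, then $\ell(u)\ge0$ for all $u$. For $t=2$, the next lemma is the observation with which the argument in~\cite{TU} begins.

\begin{lemma}\label{lem:clique}
Let $k\ge3$, and let $x_1,\dots,x_t$ be a maximum clique of $G_k$, where $t\ge2$. For each pair $\{i,j\}$, choose a geodesic $Q_{ij}=Q_{ji}$ between $x_i$ and $x_j$. Then the sum of $\ell(u)$ over the set of internal vertices of these geodesics is at least $(t-1)b(t)$.
\end{lemma}

\begin{proof}
The balls $B_i=B(x_i,c)$ are disjoint, and every vertex of $B_i$ misses $x_i$. For each $j\ne i$, the ball $B_i$ contains $c$ internal vertices of $Q_{ij}$, and these miss $x_j$. So each ball contributes at least $c(t-1)$.

Now let $k$ be even, and fix $i$. The midpoint of $Q_{ij}$ misses both $x_i$ and $x_j$. It lies in none of the balls, since it is at distance $c+1$ from $x_i$ and $2c+1<k$. Hence the midpoints of the $Q_{ij}$ with $j\ne i$ contribute at least $t-1$ more.
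\end{proof}

Call a maximum clique $x_1,\dots,x_t$ \emph{tight} if $\sum_{u\in V(G)}\ell(u)=(t-1)b(t)$. A single tight clique is enough to control the whole graph.

\begin{lemma}\label{lem:tight}
Let $k\ge4$ and $\omega(G_k)=t\ge2$. If $G_k$ has a tight clique, then $e(G_k)\le\beta(n,t)$, with equality only if $G$ is $k$-isomorphic to the balanced $t$-broom.
\end{lemma}

\begin{proof}
For $1\le a\le c$, let $p^a_{ij}$ be the vertex of $Q_{ij}$ at distance $a$ from $x_i$, and put $P_{ij}=\{p^1_{ij},\dots,p^c_{ij}\}$. Equality holds at every step in the proof of Lemma~\ref{lem:clique}, so $P_{ij}$ is exactly the set of vertices of $B_i$ that miss $x_j$.

If $k$ is odd, then $\ell$ vanishes outside the balls. If $k$ is even, then a vertex outside the balls with $\ell>0$ is, for every $i$, the midpoint of some $Q_{ij}$, and so has $\ell=t-1$. There is therefore exactly one such vertex $v^*$, and it is the midpoint of every $Q_{ij}$. For odd $k$, references to $v^*$ should be ignored.

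Let $V_i$ consist of $B_i$ and the vertices outside the balls that miss $x_i$ only. These sets partition $V(G)\setminus\{v^*\}$. A vertex of $V_i$ is at distance $k$ from $x_j$, where $j\ne i$, unless it is some $p^a_{ij}$, in which case the distance is $k-a\ge3$.

Call $w\in V_j$ \emph{remote} if $d(w,x_j)=k-1$. Such a vertex is outside $B_j$, so it is at distance $k$ from every other $x_i$. We claim that, for $i\ne j$,
\begin{equation}\label{eq:alt}
\text{each $v\in V_i\setminus P_{ij}$ is adjacent to $p^1_{ij}$ or to a remote vertex of $V_j$.}
\end{equation}
Indeed, $v$ has a neighbour at distance $k-1$ from $x_j$. This neighbour is not $v^*$, so it is either a remote vertex of $V_j$ or some $p^1_{lj}$. In the latter case $d(v,x_l)\le2$, which forces $l=i$. Since remote vertices of $V_j$ are at distance $k$ from $x_i$, it follows that
\begin{equation}\label{eq:near}
\text{each $v\in V_i\setminus P_{ij}$ with $d(v,x_i)\le k-2$ is adjacent to $p^1_{ij}$.}
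\end{equation}

\emph{Case 1: $k\ge5$.} Suppose that $w\in V_i$ is remote, and let $v$ be a neighbour of $w$ with $d(v,x_i)=k-2$. Then $v\ne v^*$. As $k-2>\max\{c,2\}$, \eqref{eq:near} shows that $v\notin V_i$. So $v=p^2_{li}$ for some $l\ne i$, and $d(w,x_l)\le3$, a contradiction.

Thus there are no remote vertices, and all of $V_i\setminus P_{ij}$ is adjacent to $p^1_{ij}$. Consequently no $k$-distance lies inside a set $V_i$, contains $v^*$, or joins $P_{ij}$ to $V_j$. Hence
\[e(G_k)\le\sum_{i<j}(|V_i|-c)(|V_j|-c)\le\beta(n,t).\]

Suppose that equality holds. Then all pairs between $V_i\setminus P_{ij}$ and $V_j\setminus P_{ji}$ are $k$-distances, and it is enough to show that $P_{ij}=P_{il}$ for distinct $i,j,l$. The vertex $p^2_{il}$ either equals $p^2_{ij}$ or lies outside $P_{ij}$, so in both cases it is adjacent to $p^1_{ij}$. Thus $p^1_{ij}$ misses $x_l$, which gives $p^1_{ij}=p^1_{il}$. For $3\le a\le c$, the vertex $p^a_{il}$ is not adjacent to $p^1_{ij}$, so it equals $p^a_{ij}$. If $k\ge6$, then $Q_{ij}$ and $Q_{il}$ therefore have the same vertex at distance $3$ from $x_i$ (for $k=6$ it is $v^*$). Hence $p^2_{il}$ misses $x_j$ and equals $p^2_{ij}$, as required.

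If $k=5$, write $q_{ij}=p^2_{ij}$, and suppose that $q_{ij}\ne q_{il}$. The walk $q_{ij}\,q_{ji}\,p^1_{ji}\,q_{jl}\,q_{lj}$ shows that $q_{ij}$ misses $q_{lj}$. Since $q_{ij}\notin P_{il}$, we must have $q_{lj}=q_{li}$. Then the neighbour $q_{jl}$ of this vertex misses $x_i$, so $q_{jl}=q_{ji}$. In turn, the neighbour $q_{ij}$ of this vertex misses $x_l$, which contradicts $q_{ij}\notin P_{il}$.

\emph{Case 2: $k=4$.} The vertex $p^1_{ij}$ is adjacent to $v^*$, so it misses every $x_l$ and does not depend on $j$; call it $h_i$. Put $L_i=V_i\setminus\{h_i\}$ and $I=\{v^*,h_1,\dots,h_t\}$. The set $I$ contains no $4$-distance. Nor does $L_i$, because $\omega(G_4)=t$.

A remote vertex $w\in L_j$ has a neighbour $w'$ with $d(w',x_j)=2$. As $w$ is not adjacent to $v^*$, we have $w'\in L_j$, and $w'$ is adjacent to $h_j$ by~\eqref{eq:near}.

Let $Z$ be the set of vertices that lie outside $I$ and have a $4$-neighbour in $I$, and consider $v\in Z\cap L_i$. Then $v$ is not adjacent to $h_i$. By~\eqref{eq:alt}, for each $j\ne i$ it is adjacent to a remote $w\in L_j$, so $d(v,h_j)\le3$. Its only possible $4$-neighbours in $I$ are therefore $h_i$ and $v^*$. In particular $v$ is not remote, since otherwise $d(v,h_i)\le2$.

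So each $v\in Z$ has at most two $4$-neighbours in $I$, and misses two vertices $w,w'\notin Z$ of another set $L_j$. It follows that
\[e(G_4)\le\sum_{i<j}|L_i||L_j|\le\beta(n,t).\]
If $Z\ne\emptyset$, then the first inequality is strict. Indeed, $w$ is not adjacent to $h_j$, so by~\eqref{eq:alt} it is adjacent to a remote vertex of $L_i$, and this gives a further missing pair, disjoint from $Z$. Thus equality implies that $I$ is isolated in $G_4$ and that the rest of $G_4$ is a Tur\'an graph.
\end{proof}

We now turn to the local structure of brooms. An \emph{arm} of $G$ is a set $A=Y\cup\{p^1,\dots,p^c\}$ with the following properties:
\begin{itemize}
\item $p^1\dots p^c$ is an induced path, called the \emph{stem};
\item $Y$ is non-empty, and its vertices, called \emph{bristles}, are adjacent to $p^1$ and to no other vertex of the stem;
\item only the \emph{root} $p^c$ can have neighbours outside $A$.
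\end{itemize}
Edges inside $Y$ are allowed. All bristles of an arm have the same $k$-neighbours, and the stem misses all of these.

\begin{lemma}\label{lem:sphere}
Let $k\ge13$. Suppose that $y$ has a $k$-neighbour, that $y$ is not a bristle, and that $|N_3(y)|=1$. Then for some $a\le c$, the set $N_a(y)$ contains two vertices that miss every $k$-neighbour of $y$.
\end{lemma}

\begin{proof}
Take a geodesic $y=v_0,v_1,\dots,v_k$, and let $z$ be any $k$-neighbour of $y$. Suppose first that $|N_a(y)|\ge2$ for some $a$ with $4\le a\le c$, and take the least such $a$. Then $d(v_{a-1},z)=k-a+1$, and all of $N_a(y)$ is adjacent to $v_{a-1}$, so all of $N_a(y)$ misses $z$.

We may therefore assume that $N_a(y)=\{v_a\}$ for $3\le a\le c$. For $u\in B(y,2)$ we have $d(u,z)=d(u,v_3)+k-3$. In particular, $v_1$ and $v_2$ miss $z$, and we are done unless every vertex of $Y=B(y,2)\setminus\{v_1,v_2\}$ is at distance $3$ from $v_3$. In that case every geodesic from $Y$ to $v_3$ passes through $v_1$ and $v_2$. Then $B(y,c)$ is an arm with bristle set $Y$, contrary to assumption.
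\end{proof}

\section{Proof of Theorem~\ref{thm:clique}}\label{proofclique}

Fix $k\ge4$ and $t\ge2$, and consider a sequence of graphs $G$ with $n\to\infty$, $\omega(G_k)\le t$ and $e(G_k)\ge\beta(n,t)$. By Lemma~\ref{lem:tight}, it suffices to find a tight clique of order $t$ when $n$ is large.

The argument has three steps. First, we partition all but boundedly many vertices into $t$ independent sets of $G_k$. Second, we show that almost all geodesics between these sets have their internal vertices in a small exceptional set. Third, we deduce that a random transversal of the partition is almost surely a tight clique.

The first step is a standard deletion argument. We use the theorem of Andr\'asfai, Erd\H os and S\'os~\cite{AES}: a $K_{t+1}$-free graph on $N$ vertices with minimum degree greater than $\frac{3t-4}{3t-1}N$ is $t$-partite. Put $\gamma=1/(4t^2)$. Starting from $G_k$, repeatedly delete a vertex of degree less than $(1-1/t-\gamma)N$, where $N$ is the current order. The quantity $e-(1-1/t)N^2/2$ is initially at least $-O(n)$, grows by at least $\gamma N-1/2$ at each step, and is never positive, by Tur\'an's theorem. So the process ends after $O(1)$ steps, and what remains is $t$-partite.

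We obtain a partition $V(G)=V_0\cup V_1\cup\dots\cup V_t$ in which $|V_0|=O(1)$ and $V_1,\dots,V_t$ are independent in $G_k$. Since $e(G_k)\ge(1-1/t)n^2/2-O(n)$, each of $V_1,\dots,V_t$ has size $(1/t+o(1))n$, and there are $O(n)$ missing pairs between these sets.

For $v\in V_i$ with $i\ge1$, let $M(v)$ be the set of vertices outside $V_i$ that miss $v$, and put $\mu(v)=|M(v)|$. For $v\in V_0$, put $\mu(v)=n$. Then $\sum_v\mu(v)\le Cn$ for some constant $C$. Hence the set
\[S_L=\{v:\mu(v)>L\}\]
has at most $Cn/L$ elements. In the next two lemmas, $i$ and $j$ are distinct elements of $\{1,\dots,t\}$.

\begin{lemma}\label{lem:matching}
Every matching of $G$ between $V_i$ and $V_j$ has $o(n)$ edges.
\end{lemma}

\begin{proof}
Suppose that, along a subsequence, there is such a matching with $\delta n$ edges, where $\delta>0$ is fixed. Discard the edges that meet $S_L$, where $L=2C/\delta$. The remaining edges match a set $X\subseteq V_i$ to a set $Y\subseteq V_j$, with $|X|=|Y|\ge\delta n/2$. If $xy$ is one of these edges, then a vertex within distance $k-2$ of $x$ or of $y$ misses both, and so lies in $M(x)\cup M(y)$. Thus
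\begin{equation}\label{eq:smallball}
|B(v,k-2)|\le2L\qquad\text{for all }v\in X\cup Y.
\end{equation}

Let $a=\lfloor k/2\rfloor$. As $k\ge4$, both $a$ and $k-a$ are at most $k-2$. For each vertex $u$, put $X_u=X\cap N_a(u)$ and $Y_u=Y\cap N_{k-a}(u)$. By~\eqref{eq:smallball}, each of $\sum_u|X_u|$ and $\sum_u|Y_u|$ is at most $2Ln$. On the other hand, $\sum_u|X_u||Y_u|\ge|X||Y|-O(n)$. So for some constant $\eta>0$ there is a vertex $u$ with $|X_u|,|Y_u|\ge\eta n$.

For $x\in X_u$, let $x'$ be the neighbour of $x$ on a geodesic to $u$. Then $x'$ is within distance $k-1$ of all of $X_u\cup Y_u$, so $\mu(x')\ge\eta n$. There are therefore only $O(1)$ distinct vertices $x'$, and by~\eqref{eq:smallball} each has at most $2L$ neighbours. This gives $|X_u|=O(1)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:interior}
For each fixed $L$, only $o(n^2)$ pairs $(x,y)\in V_i\times V_j$ are joined by a geodesic of length $k$ that has an internal vertex outside $S_L$.
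\end{lemma}

\begin{proof}
Suppose not, and choose such an internal vertex $u$ for each such pair. By symmetry, we may assume that along a subsequence there are $\delta n^2$ pairs with $u\notin V_i$, and hence with $u\in M(x)$. Group these pairs according to $(x,u)$. There are at most $Cn$ groups. So, with $\eta=\delta/(2C)$, at least $\delta n/2$ vertices $x$ have a group with at least $\eta n$ members.

For each such $x$, fix the vertex $u(x)$ of one such group, and let $w(x)$ be the neighbour of $x$ on a geodesic to $u(x)$. Both $u(x)$ and $w(x)$ miss $\eta n$ vertices of $V_j$. As $\mu(u(x))\le L$, we have $u(x)\in V_j$. Likewise, $w(x)\in V_j$ unless $w(x)$ is one of the $O(1)$ vertices with $\mu\ge\eta n$.

If $w(x')=w(x)$, then $d(x',u(x))\le d(x,u(x))<k$, so $x'\in M(u(x))$. Thus the map $w$ is at most $L$-to-one. The edges $xw(x)$ therefore contain a matching between $V_i$ and $V_j$ of size $\delta n/(2L)-O(1)$, contrary to Lemma~\ref{lem:matching}.
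\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Let $L=L(n)<n$ tend to infinity so slowly that the conclusion of Lemma~\ref{lem:interior} still holds. Put $S=S_L$, so that $V_0\subseteq S$ and $|S|=o(n)$. Choose $x_i\in V_i\setminus S$ uniformly and independently for $1\le i\le t$, and set
\[\xi=\sum_{u\in S}\ell(u),\qquad\zeta=\sum_{u\notin S}\ell(u).\]
A vertex of $V_i$ misses $x_i$, so we always have $\zeta\ge0$ and $\xi\ge-|V_0|$.

Let $\mathcal E$ be the event that the $x_i$ form a clique of $G_k$ and that all geodesics between them have their internal vertices in $S$. Then $\mathbb P(\mathcal E)=1-o(1)$, and by Lemma~\ref{lem:clique} we have $\xi\ge(t-1)b(t)$ on $\mathcal E$.

Among the missing pairs between different sets $V_1,\dots,V_t$, let $m_1$ be the number with exactly one end in $S$, and $m_2$ the number with no end in $S$. Both numbers are $O(n)$. Writing $\deg$ for the degree in $G_k$, we have
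\[\mathbb E\xi=\frac{tm_1}{n}+\sum_{u\in V_0}\Bigl(t-1-\frac{t\deg u}{n}\Bigr)+o(1),\qquad \mathbb E\zeta=\frac{2tm_2}{n}+o(1).\]
It follows that
\begin{align*}
e(G_k)&\le\Bigl(1-\frac1t\Bigr)\frac{(n-|V_0|)^2}{2}-m_1-m_2+\sum_{u\in V_0}\deg u\\
&=\Bigl(1-\frac1t\Bigr)\frac{n^2}{2}-\frac nt\Bigl(\mathbb E\xi+\frac{\mathbb E\zeta}2\Bigr)+o(n).
\end{align*}
Since $\beta(n,t)=(1-1/t)n^2/2-(n/t)(t-1)b(t)+O(1)$, we obtain
\[\mathbb E\xi+\mathbb E\zeta/2\le(t-1)b(t)+o(1).\]
Hence the non-negative integer variables $\zeta$ and $\bigl(\xi-(t-1)b(t)\bigr)\mathbf 1_{\mathcal E}$ both have expectation $o(1)$. With probability $1-o(1)$, then, $\mathcal E$ occurs and both variables vanish. In that case the $x_i$ form a tight clique, and Lemma~\ref{lem:tight} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{proofall}

Fix $k\ge4$, and again consider a sequence of graphs with $n\to\infty$. Let $m(G)=\binom n2-e(G_k)$ be the number of missing pairs, and put
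\[\sigma=\sqrt{2cn},\qquad\lambda=\log n .\]
By~\eqref{eq:beta}, the best broom has $(1+o(1))\sigma n$ missing pairs.

We first prove (a) by a charging argument. When $k\ge13$, the same argument shows that almost every vertex of a near-extremal graph is a bristle. We then select disjoint arms that cover almost all vertices. Finally, we show that a vertex outside these arms accounts for more missing pairs than an additional leaf would, apart from one central vertex when $k$ is even. The use of weights of the form $1/D(y)$ goes back to the bound of Caro~\cite{Caro} and Wei~\cite{Wei} on the independence number.

Let $\nu(v)$ be the number of vertices that miss $v$. Call $v$ \emph{typical} if $\nu(v)\le\lambda\sqrt n$, and \emph{atypical} otherwise.

\begin{lemma}\label{lem:charge}
We have $m(G)\ge(1-o(1))\sigma n$. Moreover, if $k\ge13$ and $m(G)\le(1+o(1))\sigma n$, then all but $o(n)$ vertices are typical bristles.
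\end{lemma}

\begin{proof}
We may assume that $m(G)\le2\sigma n$, so that all but $o(n)$ vertices are typical. A \emph{hub} is a vertex with at least $\sqrt n/\lambda^2$ typical neighbours. Two typical vertices are \emph{close} if some hub is within distance $k-2$ of both. In that case at least $\sqrt n/\lambda^2$ typical vertices miss both. For a typical $z$, there are at most $\lambda^2n$ pairs $(v,y)$ in which $v$ is typical and misses $z$ and $y$. So $z$ is close to at most $\lambda^4\sqrt n$ vertices.

Fix a geodesic for each $k$-distance. Call an ordered pair $(z,y)$ of typical $k$-neighbours, with geodesic $y=v_0,v_1,\dots,v_k=z$, \emph{regular} if $y$ and $z$ are not close and $v_1$ and $v_{k-1}$ are hubs. Given a typical $z$, there are at most $\lambda\sqrt n$ possibilities for $v_1$, so $v_1$ fails to be a hub for at most $n/\lambda$ typical vertices $y$. The same holds at the other end. Hence, if $n_y$ is the number of $z$ for which $(z,y)$ is regular, then
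\begin{equation}\label{eq:regular}
\sum_yn_y=(1-o(1))n^2 .
\end{equation}

For a regular pair $(z,y)$, call $v_1,\dots,v_c$ its \emph{ordinary witnesses}. If $k\ge13$ and $y$ is not a bristle, we choose one \emph{extra witness}, not on the geodesic, as follows.
\begin{itemize}
\item If $|N_3(y)|=1$, take one of the two vertices given by Lemma~\ref{lem:sphere} that is not on the geodesic.
\item Otherwise, let $u\in N_3(y)\setminus\{v_3\}$. If $u$ misses $z$, take $u$. If not, take a neighbour of $u$ at distance $k-1$ from $z$; this is not $v_1$, since $d(u,y)=3$.
\end{itemize}
Every witness $u$ misses $z$ and satisfies
\begin{equation}\label{eq:witness}
d(u,y)\le c,\qquad d(u,v_1)\le c-1 .
\end{equation}
For an extra witness, this is because either $u\in B(y,4)$ and $c\ge6$, or some geodesic from $y$ to $u$ of length at most $c$ passes through $v_3$.

For distinct vertices $u$ and $v$, write $u\to v$ if some hub adjacent to $u$ is within distance $k-2$ of $v$. Then $\{u,v\}$ is a missing pair; we call it \emph{two-way} if also $v\to u$. Let $D(y)-1$ be the number of two-way pairs that contain $y$. For a witness $u$ of $(z,y)$, we make three observations.
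\begin{enumerate}
\item[(i)] If $u$ is ordinary, then $z\to u$, because $v_{k-1}$ is a hub.
\item[(ii)] We have $u\not\to z$. Indeed, a hub adjacent to $u$ is within distance $c+1\le k-2$ of $y$, and $y$ is not close to $z$.
\item[(iii)] If $u$ is also a witness of $(z,y')$, where $y'\ne y$, then $\{y,y'\}$ is two-way. This follows from~\eqref{eq:witness}, as $2c-1\le k-2$.
\end{enumerate}

For each regular pair $(z,y)$ and each of its witnesses $u$, charge the ordered pair $(z,u)$ with $1/D(y)$ if $u$ is ordinary, and with $1/(2D(y))$ if $u$ is extra. By (iii), an ordered pair receives at most $1$ in total, and at most $1/2$ if all its charges are of the second kind. By (ii), two-way pairs receive nothing. If both $(z,u)$ and $(u,z)$ are charged, then by (i) and (ii) all their charges are of the second kind. Thus every missing pair receives at most $1$.

Put $c_y=c+1/2$ if $k\ge13$ and $y$ is not a bristle, and $c_y=c$ otherwise. Then
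\[m(G)\ge\sum_y\Bigl(\frac{D(y)-1}2+\frac{c_yn_y}{D(y)}\Bigr)\ge\sum_y\sqrt{2c_yn_y}-\frac n2\ge\sum_yn_y\sqrt{\frac{2c_y}{n}}-\frac n2 .\]
Both assertions now follow from~\eqref{eq:regular}.
\end{proof}

This proves Theorem~\ref{thm:all}(a). For the rest of the section, we assume that $k\ge13$, so that $c\ge6$, and that $e(G_k)\ge\beta(n)$. Call an arm \emph{typical} if its bristles are typical.

\begin{lemma}\label{lem:arms}
Two distinct typical arms are either disjoint, or have the same root and meet only there. There are $(1+o(1))n/\sigma$ disjoint typical arms, each with $(1+o(1))\sigma$ bristles.
\end{lemma}

\begin{proof}
The bristles of two typical arms have a common $k$-neighbour $z$, which is at distance $k-c$ from both roots. If the arms share a vertex, then a geodesic from that vertex to $z$ contains both roots, so the roots coincide. The first assertion follows, because an arm with its root $p$ removed is a component of $G-p$.

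Suppose that $p$ is the root of $j_p\ge1$ typical arms, with $s_p$ bristles in all. These bristles miss one another. The stems of these arms contain at least $c+j_p-1$ vertices, each of which misses at least $n-\lambda\sqrt n$ vertices. In particular, the stems of all typical arms contain only $O(\sqrt n)$ vertices. Therefore
\begin{align*}
m(G)&\ge\sum_p\Bigl(\frac{s_p^2}2+(c+j_p-1)n\Bigr)-O(\lambda n)\\
&=\sigma\sum_ps_p+\sum_p\Bigl(\frac{(s_p-\sigma)^2}2+(j_p-1)n\Bigr)-O(\lambda n).
\end{align*}
By Lemma~\ref{lem:charge} we have $\sum_ps_p=n-o(n)$, so the last sum is $o(n^{3/2})$. Hence all but $o(\sqrt n)$ roots have $j_p=1$ and $s_p=(1+o(1))\sigma$. By the Cauchy--Schwarz inequality, the other roots account for $o(n)$ bristles.
\end{proof}

Extend the arms of Lemma~\ref{lem:arms} to a maximal family $A_1,\dots,A_s$ of disjoint typical arms with at least $\sigma/3$ bristles each. Let $A_i$ have bristle set $Y_i$ and root $p_i$, and put
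\[T=\bigcup_iY_i,\qquad A=\bigcup_iA_i,\qquad R=V(G)\setminus A .\]
Then $|T|=n-o(n)$ and $(1-o(1))n/\sigma\le s\le3n/\sigma$.

Say that $A_i$ and $A_j$ are \emph{linked} if $d(p_i,p_j)=k-2c$, that is, if their bristles are $k$-neighbours. As $A_i$ is typical, all but at most $\lambda\sqrt n$ vertices of $T$ lie in arms linked to $A_i$. Since $k-2c\le2$, this has two consequences.
\begin{enumerate}
\item[(F1)] A vertex within distance $k-c-3$ of some $p_i$ misses all but at most $\lambda\sqrt n$ vertices of $T$.
\item[(F2)] A typical vertex is at distance at least $c$ from every $p_i$.
\end{enumerate}

For a set $B$ of vertices, let its \emph{weight} $w(B)$ be the number of missing pairs $\{u,z\}$ in which $z\in T$ and $u$ is an atypical vertex of $B\cap R$.

\begin{lemma}\label{lem:weight}
Suppose that $B(v,3)\subseteq R$ and $w(B(v,3))<2cn$. Then, for all but at most $n^{2/3}$ of the $k$-neighbours $z\in T$ of $v$, the vertices $v_1,\dots,v_c$ of every geodesic $v=v_0,v_1,\dots,v_k=z$ are atypical.
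\end{lemma}

\begin{proof}
If $z\in Y_i$, then $v_{k-c}=p_i$. By (F1), each of $v_3,\dots,v_c$ misses at least $n/2$ vertices of $T$. If $v_1$ or $v_2$ is typical, then $v_3$ is at distance $k-3$ from at most $\lambda\sqrt n$ vertices, since all such vertices miss both $v_1$ and $v_2$. If this happened for more than $n^{2/3}$ vertices $z$, there would be at least $n^{1/6}/\lambda$ distinct vertices $v_3$, and the weight of $B(v,3)$ would exceed $2cn$.
\end{proof}

The next lemma measures the cost of the vertices outside the arms. Put $\varepsilon=1/(10c)$.

\begin{lemma}\label{lem:cost}
Let $R^*$ be either $R$, or $R$ with one vertex removed, where that vertex is at distance greater than $c$ from every typical vertex. If $n$ is large, then the number of missing pairs inside $R^*$ or between $R^*$ and $A$ is at least
\[\bigl(cs+(1+\varepsilon)\sigma\bigr)|R^*|+\sum_{v\in R^*\text{ atypical}}\frac{\nu(v)}{4\sqrt\lambda}.\]
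\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of missing pairs inside $R^*$ or between $R^*$ and $T$. For each $i$, a vertex of $R^*$ misses either the whole stem of $A_i$, or $c-1$ vertices of the stem and all of $Y_i$. As $|Y_i|\ge\sigma/3$, the number we are estimating is at least
\begin{equation}\label{eq:stems}
cs|R^*|+(1-3/\sigma)|\mathcal P| .
\end{equation}

We give each pair in $\mathcal P$ value $1$, and distribute this value among the vertices of $R^*$. First, each atypical $v\in R^*$ takes $1/\sqrt\lambda$ from every pair in $\mathcal P$ that contains it. There are at least $\nu(v)/2$ such pairs, since $cs=O(\sqrt n)$. Even after multiplication by $1-3/\sigma$, the vertex $v$ therefore receives at least
\[\frac{\nu(v)}{3\sqrt\lambda}\ge2\sigma+\frac{\nu(v)}{4\sqrt\lambda}.\]
Every pair still has value $1-o(1)$, which we distribute as follows.
\begin{itemize}
\item A pair of typical vertices of $R^*$ is shared equally between its ends.
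\item A pair $\{y,z\}$ with $z\in T$ and $y\in R^*$ typical goes to $y$.
\item A pair $\{u,z\}$ with $z\in T$ and $u\in R^*$ atypical is shared equally among the typical vertices of $R^*\cap B(u,c)$, if there are any.
\end{itemize}
By~\eqref{eq:stems}, it is enough to show that each typical $y\in R^*$ receives at least $(1+1/(9c)-o(1))\sigma$.

Let $F$ be the number of typical vertices in $R^*\cap B(y,2c)$. The ball $B(y,c)$ does not contain the removed vertex, and each pair counted by its weight is shared among at most $F$ vertices. So the first and third rules give $y$ at least
\begin{equation}\label{eq:amgm}
(1-o(1))\Bigl(\frac{F-1}2+\frac{w(B(y,c))}F\Bigr)\ge(1-o(1))\sqrt{2w(B(y,c))}-\frac12 .
\end{equation}
We may therefore assume that $w(B(y,c))<2cn$.

By (F2), we have $B(y,c-1)\subseteq R$. By Lemma~\ref{lem:weight}, there is a set $Z\subseteq T$ of $n-o(n)$ $k$-neighbours of $y$ such that, for $z\in Z$, the vertices $v_1(z),\dots,v_c(z)$ following $y$ on a fixed geodesic to $z$ are atypical. Each of these vertices misses $z$.

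\emph{Case 1: $d(y,p_i)=c$ for some $i$.} The pairs $\{v_a(z),z\}$ with $a\le c-1$ show that $w(B(y,c))\ge(c-1-o(1))n$. In addition $y$ misses $Y_i$, so the second rule gives it at least $(1/3-o(1))\sigma$. By~\eqref{eq:amgm}, the total is at least $(\sqrt{5/6}+1/3-o(1))\sigma>1.2\sigma$.

In the remaining cases, $B(y,c)\subseteq R$.

\emph{Case 2: $y$ is a bristle.} Its arm is $B(y,c)$, and by the maximality of our family this arm has fewer than $\sigma/3$ bristles. Let $u$ be one of the $c-1$ vertices of its stem other than the root. Every vertex of $B(u,c)$, apart from the bristles of this arm, is within distance $k-1$ of all $k$-neighbours of $y$, and so is atypical. Thus the third rule gives $y$ at least
\[(1-o(1))\frac{(c-1)n}{\sigma/3}=(1-o(1))\frac{3(c-1)}{2c}\,\sigma\ge\Bigl(\frac54-o(1)\Bigr)\sigma .\]

\emph{Case 3: $y$ is not a bristle.} We claim that $w(B(y,c))\ge(c+1/4-o(1))n$. This suffices by~\eqref{eq:amgm}, since $\sqrt{1+1/(4c)}\ge1+1/(9c)$. The pairs $\{v_a(z),z\}$ contribute $(c-o(1))n$ to the weight, so we need $(1/4-o(1))n$ further pairs.

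If $|N_3(y)|=1$, then Lemma~\ref{lem:sphere} provides a further pair for every $z\in Z$. Otherwise, some $u\in N_3(y)$ differs from $v_3(z)$ for all $z$ in a set $Z'\subseteq Z$ with $|Z'|\ge|Z|/2$. If $u$ misses at least half of $Z'$, then $u$ is atypical, and we use the missing pairs between $u$ and $Z'$.

If not, apply Lemma~\ref{lem:weight} to $u$, as we may because $B(u,3)\subseteq B(y,6)\subseteq B(y,c)$. For at least $(1/4-o(1))n$ vertices $z\in Z'$, we obtain an atypical neighbour $u'$ of $u$ with $d(u',z)=k-1$. Since $d(u,y)=3$, we have $u'\ne v_1(z)$. So $\{u',z\}$ is a further pair, and the claim is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(b)]
We compare $G$ with the balanced $s$-broom. Let $g(N)=\binom N2-\beta(N,s)$, so that $m(G)\le g(n)$. By adding leaves one at a time, and using $n/s\le(1+o(1))\sigma$, we see that for $|T|+b(s)\le N\le n$,
\begin{equation}\label{eq:marginal}
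g(n)-g(N)\le\Bigl(b(s)+\frac ns\Bigr)(n-N)\le\bigl(cs+(1+\varepsilon/2)\sigma\bigr)(n-N).
\end{equation}

No $k$-distance lies inside an arm. If $A_i$ and $A_j$ are linked, then the $k$-distances between them are exactly the $|Y_i||Y_j|$ pairs of bristles. If they are not linked, then every $k$-distance between them uses a stem. There are then at most $c(|A_i|+|A_j|)$ of these, and for large $n$,
\begin{equation}\label{eq:unlinked}
c(|A_i|+|A_j|)+|A_j|<|Y_i||Y_j| .
\end{equation}
In particular, $A$ contains at most $\beta(|T|+b(s),s)$ $k$-distances.

If $k$ is odd, put $U=A$. If $k$ is even, we shall add one vertex to $A$, chosen among the neighbours of $p_1$. By (F1), each of these neighbours has $\nu\ge n/2$. Suppose that more than $\lambda$ of them lie in $R$. Then the last sum in Lemma~\ref{lem:cost}, applied with $R^*=R$, exceeds $n$. Since $A$ contains at least $g(|A|+1)-|A|$ missing pairs, \eqref{eq:marginal} gives $m(G)>g(n)$, a contradiction.

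So $p_1$ has at most $\lambda$ neighbours in $R$. Its other neighbours outside $A_1$ are roots of arms not linked to $A_1$, and there are $O(\lambda)$ of those. The root of every arm linked to $A_1$ is adjacent to one of these $O(\lambda)$ vertices. Hence some neighbour $v^*$ of $p_1$ is within distance $c+1$ of $\Omega(n/\lambda)$ bristles. As $2c+1<k$, no typical vertex lies within distance $c$ of $v^*$. In particular $v^*$ is not one of the $p_i$, so $v^*\in R$. Put $U=A\cup\{v^*\}$. Since $c+3<k$, the vertex $v^*$ has no $k$-neighbour in $A_1$ or in any arm linked to $A_1$.

For either parity of $k$, we now have $|U|=|T|+b(s)$. By~\eqref{eq:unlinked}, the number of $k$-distances in $U$ is at most
\[\sum_{i<j}|Y_i||Y_j|\le\beta(|U|,s),\]
and it equals $\beta(|U|,s)$ only if all the arms are linked and the sizes $|Y_i|$ differ by at most one. Applying Lemma~\ref{lem:cost} to $R^*=V(G)\setminus U$ and using~\eqref{eq:marginal}, we obtain
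\[m(G)\ge g(|U|)+\bigl(cs+(1+\varepsilon)\sigma\bigr)(n-|U|)\ge g(n)+\frac{\varepsilon\sigma}2\,(n-|U|).\]
As $m(G)\le g(n)$, it follows that $U=V(G)$ and $e(G_k)=\beta(n,s)$. Thus $G_k$ consists of the $s$-partite Tur\'an graph on $T$ and $b(s)$ isolated vertices, and $G$ is $k$-isomorphic to the balanced $s$-broom.
\end{proof}

\section{Discussion}\label{disc}

Theorem~\ref{thm:clique}, Proposition~\ref{prop:three} and the theorem of He, Salia, Tompkins and Zhu~\cite{HSTZ} together decide Conjecture~\ref{conj:clique} for every pair $(k,t)$ except $(3,3)$. Our method does not apply to that pair, since Lemma~\ref{lem:matching} fails for $k=3$. The spider with legs of length two, which was shown to be extremal in~\cite{HSTZ}, already demonstrates this. We also do not know the true maximum for $k=3$, either for fixed $t\ge4$ or with no bound on the clique number.

For $4\le k\le12$ we have proved Conjecture~\ref{conj:all} only asymptotically, and we expect the exact statement to hold as well. A proof would have to deal with competitive graphs that have no arms. For instance, let $k=5$ and $t\ge3$, subdivide every edge of $K_t$ twice, and attach leaves evenly to the original vertices. For fixed $t$, this graph has only $O(1)$ fewer $5$-distances than the balanced $t$-broom.

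Finally, our proofs require $n$ to be large. They do not address the conjecture in~\cite{TU} that, for $t=2$ and $k\ge4$, the double broom is optimal for every $n\ge k+1$.

\begin{thebibliography}{9}

\bibitem{AES} B.~Andr\'asfai, P.~Erd\H os and V.~T.~S\'os, On the connection between chromatic number, maximal clique and minimal degree of a graph, \emph{Discrete Math.} \textbf{8} (1974), 205--218.

\bibitem{BT} B.~Bollob\'as and M.~Tyomkyn, Walks and paths in trees, \emph{J. Graph Theory} \textbf{70} (2012), 54--66; arXiv:1002.2768.

\bibitem{Caro} Y.~Caro, New results on the independence number, Technical report, Tel Aviv University, 1979.

\bibitem{HSTZ} Z.~He, N.~Salia, C.~Tompkins and X.~Zhu, Tur\'an-type extremal results for distance-$k$ graphs, arXiv:2604.28060, 2026.

\bibitem{LMSY} X.~Li, J.~Ma, Y.~Shi and J.~Yue, A Tur\'an-type problem on distance two, arXiv:1312.1013, 2013.

\bibitem{TU} M.~Tyomkyn and A.~Uzzell, A Tur\'an-type problem on distances in graphs, \emph{Graphs Combin.} \textbf{29} (2013), 1927--1942; arXiv:1011.2450.

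\bibitem{Wei} V.~K.~Wei, A lower bound on the stability number of a simple graph, Bell Laboratories Technical Memorandum, 1981.

\end{thebibliography}

\end{document}
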